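\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Counting cyclic $p$-roots by Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haagerup proved that for every prime $p$ there are exactly $\binom{2p-2}{p-1}$ cyclic $p$-roots, counted with multiplicity. We give a short, self-contained proof by linear algebra. Modulo $p$, polynomial interpolation makes the equations triangular, and triangular systems are counted by Pascal's rule. The proof uses no Fourier transform, no form of Chebotar\"ev's theorem, no complex analysis and no intersection theory.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and put $N=\binom{2p-2}{p-1}$. Subscripts of $x,y,z$ are read modulo $p$. Put
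\[
\rho_k=\sum_{j=0}^{p-1}z_jz_{j+1}\cdots z_{j+k-1}\quad(1\le k\le p-1),
\qquad \rho_p=z_0z_1\cdots z_{p-1}.
\]
The \emph{cyclic $p$-roots} of Bj\"orck \cite{Bj} are the solutions $z\in\C^p$ of $\rho_1=\dots=\rho_{p-1}=0$, $\rho_p=1$. The number $N$ was predicted by Fr\"oberg (see \cite{Ha}).

\begin{theorem}[Haagerup \cite{Ha}]
There are finitely many cyclic $p$-roots, and their number counted with multiplicity is $N$. In particular, there are at most $N$ circulant complex Hadamard matrices of order $p$ with diagonal entries $1$.
\end{theorem}

As usual, the multiplicity of a root is the dimension of the localization at that root of
\[
A=\C[z_0,\dots,z_{p-1}]/(\rho_1,\dots,\rho_{p-1},\rho_p-1).
\]
A finite-dimensional commutative algebra has finitely many maximal ideals and is the product of its localizations at them \cite[Ch.~4, \S2]{CLO}. So the assertion about roots is that $\dim_\C A=N$. Haagerup defines multiplicity by perturbation and notes that the two definitions agree \cite[Remark~4.5]{Ha}. Section~\ref{s:more} also obtains the count directly for his definition.

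\paragraph{Previous work.}
Haagerup's proof has four stages.
\begin{enumerate}
\item Chebotar\"ev's theorem on the minors of the Fourier matrix gives an uncertainty principle (see also \cite{Ta}).
\item A compactness argument then gives finiteness, and the properness of an auxiliary map in $2p-2$ variables.
\item The degree of that map is found by solving a special fibre, checking the Jacobians there, and applying the theory of proper holomorphic maps and Rouch\'e's theorem in several variables.
\item Two further arguments carry the multiplicities back to the variables $z$.
\end{enumerate}
The later treatments that I know follow this route. The finiteness proof is expounded in \cite{BCM} and \cite{Zh}, and Benoist \cite{Be} adapts the counting strategy to a related problem. One could shorten the later stages by quoting B\'ezout's theorem for $\mathbb P^{p-1}\times\mathbb P^{p-1}$. That brings in intersection theory, and it still needs the first stage to exclude solutions at infinity.

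\paragraph{What is new.}
The theorem is Haagerup's, and the contribution here is the proof. Its main observation is that the bilinear form of the cyclic system is triangular modulo $p$, in the sense of Section~\ref{s:tri}. One induction then gives finiteness and the exact count together, and none of the four stages is needed. Sections~\ref{s:tri} and~\ref{s:proof} contain the whole proof. Beyond linear algebra, they use only the Vandermonde determinant and Fermat's little theorem. Section~\ref{s:more} recovers Haagerup's refinements of the theorem.

\paragraph{Sources of ideas.}
The substitutions $z_j=x_{j+1}/x_j$ and $y_j=1/x_j$ come from \cite{Bj,Ha}. Reduction modulo $p$ underlies the short proofs of Chebotar\"ev's theorem \cite{Fr,Ta}, and Bir\'o \cite{Bi} studied a related autocorrelation problem in characteristic $p$. The lemma below is a concrete form of the known Cohen--Macaulay property of the Segre ring and some of its rank one modules (see \cite{BV}). We prove it from scratch.

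\section{Triangular systems}\label{s:tri}

Let $K$ be a field, let $\theta=(\theta_0,\dots,\theta_r)$ be a list of polynomials over $K$, and let $M$ be a vector space of polynomials closed under multiplication by each $\theta_c$. Call $B\subset M$ a \emph{$\theta$-basis} of $M$ if the family of products
\[
\beta\,\theta^\gamma=\beta\,\theta_0^{\gamma_0}\cdots\theta_r^{\gamma_r}
\qquad(\beta\in B,\ \gamma\in\Z_{\ge0}^{r+1})
\]
is a $K$-basis of $M$. Equivalently, $M$ is a free $K[t_0,\dots,t_r]$-module with basis $B$, where $t_c$ acts as $\theta_c$. An invertible linear change of the list $\theta$ does not affect this property.

A \emph{triangular system of type $(m,n)$} is a list $\theta_0,\dots,\theta_{m+n}$ of bilinear forms in $u_0,\dots,u_m$ and $v_0,\dots,v_n$ such that
\[
\text{the coefficient of $u_av_b$ in $\theta_c$ is }
\begin{cases}
\text{zero}&\text{if }a+b<c,\\
\text{nonzero}&\text{if }a+b=c.
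\end{cases}
\]
There is no condition when $a+b>c$. Such forms are linearly independent, because each contains a monomial that is absent from all later ones.

Let $M(m,n,e)$ be the span of the monomials in these variables with $\deg_u-\deg_v=e$.

\begin{lemma}
If $\theta$ is triangular of type $(m,n)$ and $-m\le e\le n$, then $M=M(m,n,e)$ has a $\theta$-basis consisting of $\binom{m+n}{m}$ monomials.
\end{lemma}

\begin{proof}
We use induction on $m+n$. The statement is symmetric under exchanging $u$ with $v$, $m$ with $n$, and $e$ with $-e$.

If $m=0$, then $e\ge0$ and $\theta_c=u_0\ell_c$, where $\ell_0,\dots,\ell_n$ is a basis of the linear forms in $v$. The products $u_0^e\theta^\gamma=u_0^{e+|\gamma|}\ell^\gamma$ form a basis of $M$, so $\{u_0^e\}$ is a $\theta$-basis. The case $n=0$ is symmetric.

Now let $m,n\ge1$. By symmetry assume $e\ge0$. The last form $\tau=\theta_{m+n}$ is a nonzero scalar multiple of $u_mv_n$. The remaining list $\theta'=(\theta_0,\dots,\theta_{m+n-1})$ becomes triangular of type $(m-1,n)$ on setting $u_m=0$, and of type $(m,n-1)$ on setting $v_n=0$.

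Let $M'$ consist of the elements of $M$ divisible by $u_m$. Then $M\supset M'\supset\tau M$, and we have isomorphisms
\begin{align*}
M/M'&\cong M(m-1,n,e) &&\text{(set $u_m=0$)},\\
M'/\tau M&\cong M(m,n-1,e-1)&&\text{(divide by $u_m$, then set $v_n=0$)},
\end{align*}
both compatible with multiplication by the forms $\theta'$. Since $-(m-1)\le e\le n$ and $-m\le e-1\le n-1$, induction gives monomial $\theta'$-bases $B_1$ and $B_2$ of the two spaces on the right. Put $B=B_1\sqcup u_mB_2$, so that
\[
|B|=\binom{m+n-1}{m-1}+\binom{m+n-1}{m}=\binom{m+n}{m}.
\]
The products $\beta(\theta')^\gamma$ give a basis of $M/M'$ for $\beta\in B_1$, and a basis of $M'/\tau M$ for $\beta\in u_mB_2$. Together they are therefore a basis of a subspace $E$ with $M=E\oplus\tau M$. Multiplication by $\tau$ is injective, so for every $s\ge1$,
\[
M=E\oplus\tau E\oplus\dots\oplus\tau^{s-1}E\oplus\tau^sM .
\]
Each summand is spanned by homogeneous polynomials, and the last has none of degree less than $2s$. Hence $M=\bigoplus_{i\ge0}\tau^iE$, and $B$ is a $\theta$-basis.
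\end{proof}

\section{Proof of the theorem}\label{s:proof}

Put $n=p-1$. For a field $K$, let $S_K\subset K[x_0,\dots,x_n,y_0,\dots,y_n]$ be the subring spanned by the monomials with $\deg_x=\deg_y$. For $j,k\in\F_p$ define bilinear forms with integer coefficients by
\[
g_j=x_jy_j,\qquad h_k=\sum_{j\in\F_p}x_{j+k}\,y_j .
\]
Note that $h_0=\sum_jg_j$. Let $f$ be the list of $2n+1$ forms $(g_0,\dots,g_n,h_1,\dots,h_n)$.

\subsection*{Step 1. Modulo $p$, the forms $f$ are equivalent to a triangular system}

Work over $\F_p$ and change variables by
\[
x_j=X(j),\quad y_j=Y(j),\qquad\text{where}\quad
X(T)=\sum_{a=0}^nu_aT^a,\quad Y(T)=\sum_{b=0}^nv_bT^b .
\]
This change is invertible (Vandermonde), and it identifies $S_{\F_p}$ with $M(n,n,0)$. Let $G(T)$ be the remainder of $X(T)Y(T)$ on division by $T^p-T$, and let
\[
H(T)=\sum_{j\in\F_p}X(T+j)\,Y(j).
\]
Both have degree at most $n$ in $T$, and their values on $\F_p$ are $G(j)=g_j$ and $H(k)=h_k$. By Vandermonde again, their coefficients are linear combinations of the forms $f$. Writing $[T^c]$ for the coefficient of $T^c$, put
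\[
\theta_c=[T^c]\,G\quad(0\le c\le n),\qquad
\theta_{n+c}=[T^c]\,H\quad(1\le c\le n).
\]
We claim that $\theta$ is triangular of type $(n,n)$.

For $c\le n$, the form $\theta_c$ is $\sum_{a+b=c}u_av_b$ plus terms with $a+b>n$, as required.

For $1\le c\le n$, the coefficient of $u_av_b$ in $\theta_{n+c}$ is $0$ if $a<c$, and otherwise it is
\begin{equation}\label{e:coef}
\binom ac\sum_{j\in\F_p}j^{\,a+b-c}\qquad(\text{with }0^0=1).
\end{equation}
The power sum $\sum_j j^s$ equals $p=0$ for $s=0$, and equals $-1$ for $s=n$. For $0<s<n$ it vanishes, since it is unchanged on multiplication by $t^s$ for every $t\in\F_p^*$, and some $t^s\ne1$. So \eqref{e:coef} is zero when $a+b<n+c$. When $a+b=n+c$ we have $c\le a<p$, so the coefficient is $-\binom ac\ne0$ in $\F_p$. This proves the claim.

The $2n+1$ forms $\theta$ are linearly independent and lie in the span of the $2n+1$ forms $f$. Hence the two lists differ by an invertible linear change. By the lemma, $S_{\F_p}$ has an $f$-basis consisting of $\binom{2n}{n}=N$ homogeneous polynomials.

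\subsection*{Step 2. The basis lifts to $\C$}

Write these $N$ polynomials in the variables $x,y$ and lift their nonzero coefficients to integers. This gives homogeneous $\beta_1,\dots,\beta_N\in S_\C$. For each $d$, expand the products $\beta_if^\gamma$ of bidegree $(d,d)$ in the monomials of that bidegree. The coefficients form a finite integer matrix, which by Step~1 is square and invertible modulo $p$. Its determinant is therefore nonzero. Thus $\beta_1,\dots,\beta_N$ is an $f$-basis of $S_\C$.

In other words, $S_\C$ is a free module of rank $N$ over the polynomial ring $\C[f]$. Reducing modulo a maximal ideal of $\C[f]$, we obtain
\begin{equation}\label{e:dim}
\dim_\C\ S_\C/(g_0-1,\dots,g_n-1,\ h_1,\dots,h_n)=N .
\end{equation}

\subsection*{Step 3. The algebra in \eqref{e:dim} is $A$}

Let $L$ be the $\C$-span of the Laurent monomials of degree $0$ in $x_0,\dots,x_n$. It is the Laurent polynomial ring in $x_1/x_0,\dots,x_n/x_0$. There are isomorphisms
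\[
S_\C/(g_0-1,\dots,g_n-1)\ \xrightarrow{\ y_j\mapsto1/x_j\ }\ L\
\xleftarrow{\ z_j\mapsto x_{j+1}/x_j\ }\ \C[z]/(\rho_p-1).
\]
Indeed, the algebra on the left is spanned by the monomials of $S_\C$ divisible by no $x_jy_j$, and these map bijectively onto the monomial basis of $L$. The map on the right has inverse $x_j/x_0\mapsto z_0\cdots z_{j-1}$.

For $1\le k\le n$, both $h_k$ and $\rho_k$ map to $\sigma_k=\sum_jx_{j+k}/x_j$. So the algebra in \eqref{e:dim} is isomorphic to $L/(\sigma_1,\dots,\sigma_n)\cong A$, and $\dim_\C A=N$.

Finally, let $(x_{j-k})_{j,k}$ be a circulant complex Hadamard matrix with $x_0=1$. Since $\overline{x_j}=1/x_j$, orthogonality of its columns says that $\sigma_k(x)=0$ for $1\le k\le n$. So $z_j=x_{j+1}/x_j$ defines a cyclic $p$-root, and this root determines the matrix. Hence there are at most $N$ such matrices. \qed

\section{Complements}\label{s:more}

The same argument gives the refinements in \cite{Ha}. They are not needed for the proof above.

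\paragraph{Other right-hand sides.}
Let $w\in\C^{p-1}\times\C^*$. Rescaling $z$ by a $p$-th root of $w_p$ reduces the system $\rho(z)=w$ to the case $w_p=1$. Replacing $h_k$ by $h_k-w_k$ in \eqref{e:dim} then shows that it has exactly $N$ solutions counted with multiplicity.

The images of the $\beta_i$ generate $L$ as a module over $\C[\sigma_1,\dots,\sigma_n]$. By Cayley--Hamilton, on the hypersurface $\rho_p=1$ each $z_j$ satisfies a monic equation whose coefficients are polynomials in $\rho_1,\dots,\rho_n$. Together with the rescaling, this shows that $z$ stays bounded while $\rho(z)$ stays in a compact subset of $\C^{p-1}\times\C^*$. Hence $\rho:(\C^*)^p\to\C^{p-1}\times\C^*$ is proper of degree $N$. This is \cite[Theorem~6.4]{Ha}.

\paragraph{Multiplicity by perturbation.}
In \cite{Ha} the multiplicity of a cyclic root is the number of nearby solutions of $\rho(z)=w$, for almost every $w$ close to $w^0=(0,\dots,0,1)$. Almost every $w$ is a regular value of $\rho$, by Sard's theorem. For such $w$ all the local algebras have dimension $1$, so there are exactly $N$ distinct solutions. By properness, they all lie near cyclic roots when $w$ is close to $w^0$. So these multiplicities also sum to $N$.

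\paragraph{Roots of simple index $r$.}
Let $p-1=rq$, and let $\Gamma\subset\F_p^*$ be the subgroup of order $q$. Identify $x_{tj}$ with $x_j$ and $y_{tj}$ with $y_j$ for all $t\in\Gamma$. This leaves $r+1$ variables of each kind. The forms $g_j$ and $h_j$ now depend only on the orbit $\Gamma j$, so $f$ reduces to a list of $2r+1$ forms.

In Step~1 the identification says that $X(tT)=X(T)$ and $Y(tT)=Y(T)$ for $t\in\Gamma$. Equivalently, $u_a=v_a=0$ unless $q\mid a$. The forms $\theta_0,\theta_q,\dots,\theta_{2rq}$ then lie in the span of the reduced list, and they are triangular of type $(r,r)$ in the variables $u_{qa},v_{qb}$. Step~2 and the left-hand isomorphism of Step~3 apply unchanged.

So the system $\sigma_j=0$, with $x_0=1$ and with one equation and one unknown $x_j\in\C^*$ for each coset of $\Gamma$, has exactly $\binom{2r}{r}$ solutions counted with multiplicity. The corresponding map is proper by the Cayley--Hamilton argument above, applied to $x_j$ and $1/x_j$. This is \cite[Theorem~7.1]{Ha}.

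\begin{thebibliography}{99}

\bibitem{BCM} J.~J. Benedetto, K. Cordwell and M. Magsino, \emph{CAZAC sequences and Haagerup's characterization of cyclic $N$-roots}, in: New Trends in Applied Harmonic Analysis, Vol.~2, Birkh\"auser, 2019.

\bibitem{Be} Y. Benoist, \emph{Fourier transform in cyclic groups}, arXiv:2406.11529 (2024).

\bibitem{Bi} A. Bir\'o, \emph{Notes on a problem of H. Cohn}, J. Number Theory \textbf{77} (1999), 200--208.

\bibitem{Bj} G. Bj\"orck, \emph{Functions of modulus $1$ on $\Z_n$ whose Fourier transforms have constant modulus, and ``cyclic $n$-roots''}, in: Recent Advances in Fourier Analysis and its Applications, NATO ASI Ser.~C \textbf{315}, Kluwer, 1990, 131--140.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. \textbf{1327}, Springer, 1988.

\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Using Algebraic Geometry}, 2nd ed., Springer, 2005.

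\bibitem{Fr} P.~E. Frenkel, \emph{Simple proof of Chebotarev's theorem on roots of unity}, arXiv:math/0312398 (2003).

\bibitem{Ha} U. Haagerup, \emph{Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices}, arXiv:0803.2629 (2008).

\bibitem{Ta} T. Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127.

\bibitem{Zh} W. Zhou, \emph{Number of cyclic $n$-roots and disjointness of time-frequency supports}, arXiv:2608.06335 (2026).

\end{thebibliography}

\end{document}
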